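\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{recoll}[thm]{Recollection}

\newcommand{\B}{\mathbf B}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
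\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\PrL}{\mathbf{Pr}^{\mathrm L}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Rig}{\mathrm{Rig}}
\newcommand{\Comp}{\mathrm{Comp}}

\title{Compactifications of locally rigid $\E_n$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ramzi proved that a locally rigid commutative algebra over $\V\in\CAlg(\PrL)$ is a completion of a rigid one. We determine what becomes of this theorem without commutativity and without presentability. For $n\geq 2$, an $\E_n$-algebra in an $\E_n$-monoidal $(\infty,2)$-category with suitable finite colimits is a completion of a rigid algebra if and only if it is locally rigid. For $n=1$ this is false, and the exact obstruction is a Gorenstein condition.

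The proof constructs a one-point compactification which, unlike the rigidification, commutes with base change. We also construct rigidifications of $\E_n$-algebras over $\V$, and classify all compactifications when $\V$ is stable.
\end{abstract}

\tableofcontents

\setcounter{secnumdepth}{0}
\section{Introduction}

Sheaves of spectra on a locally compact Hausdorff space form a locally rigid symmetric monoidal category, which is rigid when the space is compact. The main theorem of Ramzi's paper \cite[Theorem C]{LocRig} is a categorical form of the existence of compactifications. It says that a locally rigid commutative algebra $\W$ over $\V\in\CAlg(\PrL)$ receives a map $\Rig_\V(\W)\to\W$ from a rigid commutative algebra, and that this map has a fully faithful $\V$-linear left adjoint.

Rigidity and local rigidity only involve the underlying associative algebra, and they make sense in any monoidal $(\infty,2)$-category. Many examples are not commutative: categories of bimodules, convolution categories, and complete modules over an $\E_k$-ring. This paper determines exactly which algebras satisfy the conclusion of Ramzi's theorem.

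Let $A$ be an algebra with unit $\eta$ and multiplication $\mu$. We call $A$ \emph{separated} if $\mu$ has a right adjoint $\delta$ which is linear on both sides. A separated algebra is \emph{locally rigid} if it is dualizable, and \emph{rigid} if $\eta$ has a right adjoint. We call it \emph{Gorenstein} if $\delta\eta\colon\one\to A\otimes A$ is the coevaluation of a duality. This condition lies between the other two.

A \emph{compactification} of an $\E_n$-algebra $A$ is a map of $\E_n$-algebras $p\colon R\to A$ such that $R$ is rigid and $p$ has a fully faithful left adjoint $j$. In Ramzi's language, $A$ is then a completion of $R$. Compactifications form a category $\Comp(A)$, whose morphisms are the algebra maps over $A$ that commute with $j$.

We work in a \emph{right exact} $\E_n$-monoidal $(\infty,2)$-category $\B$. This only asks for finite colimits and split idempotents (Definition~\ref{def:rex}). The basic example is $\Mod_\V(\PrL)$ for $\V\in\Alg_{\E_{n+1}}(\PrL)$. Our main result is the following.

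\begin{thmx}\label{thmA}
Let $1\leq n\leq\infty$, let $\B$ be a right exact $\E_n$-monoidal $(\infty,2)$-category, and let $A$ be an $\E_n$-algebra in $\B$.
\begin{enumerate}
\item For $n\geq 2$, $A$ has a compactification if and only if it is locally rigid.
\item For $n=1$, $A$ has a compactification if and only if it is Gorenstein. There are locally rigid $\E_1$-algebras over $\Sp$ which are not Gorenstein.
\item If $\Comp(A)$ is nonempty, it has an initial object $A^+$. The formation of $A^+$ commutes with every $\E_n$-monoidal $2$-functor between right exact $(\infty,2)$-categories that preserves pushouts and tensors with finite posets. In particular, it commutes with base change along any $\V\to\V'$.
\end{enumerate}
\end{thmx}

The counterexamples explain the terminology. The derived category of bimodules over a finite dimensional algebra $\Lambda$ is always locally rigid, and it has a compactification exactly when $\Lambda$ is a Gorenstein ring.

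For $A=\Sh(X)$, the algebra $A^+$ is the category of sheaves on the one-point compactification of $X$. It is the case $B=\one$ of the following relative statement, which resembles Nagata's compactification theorem.

\begin{thmx}\label{thmB}
In the same setting, every map $f\colon B\to A$ of Gorenstein $\E_n$-algebras has a canonical factorization $B\xrightarrow{u}P(f)\xrightarrow{p}A$ through a Gorenstein $\E_n$-algebra, where $u$ has a right adjoint and $p$ has a fully faithful left adjoint. If $B$ is rigid, so is $P(f)$.
\end{thmx}

From this we obtain Ramzi's theorem in its original form for every $n$. Over a stable base, we also find all compactifications. There we write $\partial R=R/j(\W)$ for the \emph{boundary} of a compactification $R$ of $\W$.

\begin{thmx}\label{thmC}
Let $\V\in\CAlg(\PrL)$ and let $\W$ be an $\E_n$-algebra in $\Mod_\V(\PrL)$.
\begin{enumerate}
\item There is a terminal rigid $\E_n$-algebra $\Rig_\V(\W)$ with a map to $\W$. It is also terminal among rigid $\E_m$-algebras with a map to $\W$, for all $1\leq m\leq n$.
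\item The map $\Rig_\V(\W)\to\W$ has a fully faithful $\V$-linear left adjoint if and only if $\W$ is Gorenstein. It is then the terminal object of $\Comp(\W)$.
\item If $\V$ is stable and $\W$ is Gorenstein, then $R\mapsto\partial R$ is an equivalence from $\Comp(\W)$ to the category of rigid $\E_n$-algebras with a map to $\partial\Rig_\V(\W)$.
\end{enumerate}
\end{thmx}

Part (2) holds in any right exact $\B$ whenever the rigidification exists. We do not claim that it exists in that generality.

\subsection{Prerequisites}
We use standard higher algebra \cite{HA} and the calculus of mates. Two results on dualizable modules from \cite{Dbl} are recalled in Theorem~\ref{thm:dbl}, and are needed only for Theorem~\ref{thmC}. Ramzi's theorem itself is not used.

\subsection{Outline}
Section~\ref{sec:prelim} collects facts about adjoints. Section~\ref{sec:gor} shows that the Gorenstein condition is necessary, that it follows from local rigidity for $n\geq2$, and that it does not for $n=1$. Section~\ref{sec:onept} constructs $P(f)$ and proves Theorems~\ref{thmA} and~\ref{thmB}. Section~\ref{sec:rig} proves Theorem~\ref{thmC}.

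\subsection{Relation to other work}
Rigid monoidal categories are due to Gaitsgory and Rozenblyum \cite{GR}. Commutative locally rigid categories, and their self-duality, come from \cite[Appendix C]{AGKRRV}. Noncommutative versions are studied under the name ``semi-rigid'' by Ben-Zvi and Nadler \cite{BZN} and by Reeves \cite{Reeves}. Neuhauser \cite{Neu} studies rigid algebras in abstract $(\infty,2)$-categories.

The closest results to ours concern commutative algebras. In \cite{Free}, Ramzi describes free rigid commutative algebras in presentable symmetric monoidal $(\infty,2)$-categories and derives a second proof of his theorem. He notes that he does not know how to extend that description to $\E_n$-algebras. Efimov \cite[Proposition 4.1]{Ef1} identifies the rigidification with a dualizable internal Hom. Efimov also uses a ``one-point rigidification'' over $\Sp$, generated inside $\mathrm{Ind}(\W)$ by a copy of $\W$ and the unit \cite{Ef1,Ef2}. It differs from our $\W^+$ (Remark~\ref{rmk:compare}). Jin \cite{Jin} calls stable commutative compactifications ``rigid envelopes'', and obtains fracture squares of the kind that appear in Section~\ref{sec:stable}.

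Several ingredients below are borrowed. Lemma~\ref{lm:action}, Corollary~\ref{cor:maps} and the first three parts of Proposition~\ref{prop:necessary} are noncommutative forms of arguments in \cite{LocRig,Free}. The construction in Theorem~\ref{thm:exists} adapts \cite[Section 4.3]{LocRig}. Theorem~\ref{thmC}(3) is modelled on Busby's classification of extensions of $C^*$-algebras \cite{Busby}.

\subsection{Conventions and notations}
\begin{itemize}
\item ``Category'' means $\infty$-category and ``$2$-category'' means $(\infty,2)$-category. We write $\B(X,Y)$ for hom-categories and $\Map(F,G)$ for spaces of $2$-cells. Juxtaposition denotes composition, and associators are suppressed.
\item Adjoints are taken inside $\B$ unless stated otherwise, and $F^R$ is the right adjoint of $F$. In $\Mod_\V(\PrL)$, a left adjoint is thus a map whose right adjoint preserves colimits and is $\V$-linear. A left adjoint is fully faithful if its unit is invertible.
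\item An $\E_n$-algebra is separated, Gorenstein or (locally) rigid if its underlying $\E_1$-algebra is.
\item The \emph{mirror image} of a statement is obtained by reversing the tensor product of $\B$.
\end{itemize}

\setcounter{secnumdepth}{3}
\section{Preliminaries: adjoints and generating families}\label{sec:prelim}

Until Section~\ref{sec:onept}, $\B$ is an arbitrary monoidal $2$-category unless more is specified.

\begin{defn}\label{def:rex}
Let $I$ be a category. We say that $\B$ has \emph{local colimits} of shape $I$ if all hom-categories have $I$-indexed colimits, and these are preserved by composition on either side and by tensoring with an object on either side.

An $\E_n$-monoidal $2$-category $\B$ is \emph{right exact} if:
\begin{enumerate}
\item it has finite local colimits, and its hom-categories are idempotent complete;
\item it has pushouts, and tensors $K\odot X$ with finite posets $K$, and these are preserved by tensoring with an object on either side.
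\end{enumerate}
The universal properties in (2) are required on hom-categories. For instance, $\B(K\odot X,Y)\simeq\Fun(K,\B(X,Y))$.
\end{defn}

\begin{recoll}\label{rec:adj}
If $F$ is a left adjoint, then
\begin{equation}\label{eq:adj}
\Map(KF^R,G)\simeq\Map(K,GF).
\end{equation}
Conversely, a $2$-cell $\id\to F'F$ is the unit of an adjunction if it induces equivalences $\Map(KF',G)\to\Map(K,GF)$ for all $K$ and $G$ with a common target.

Left modules over an algebra $C$ form a $2$-category, in which maps $C\otimes X\to M$ out of a free module correspond to maps $X\to M$ in $\B$. We call the left adjoints of this $2$-category \emph{linear left adjoints}. Let $F\colon M\to N$ be linear, and write $a_M,a_N$ for the actions. By doctrinal adjunction (\cite{Kelly}, \cite[Section 2]{Neu}), $F$ is a linear left adjoint if and only if it is a left adjoint in $\B$ and the \emph{projection map}
\[a_M(\id\otimes F^R)\to F^Ra_N\]
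is invertible. Dually, if $F$ has a left adjoint $F^L$ in $\B$ and $F^La_N\to a_M(\id\otimes F^L)$ is invertible, then $F^L\dashv F$ is an adjunction of modules.
\end{recoll}

\begin{defn}
A family of left adjoints $x_i\colon X_i\to M$ is \emph{generating} if $\id_M$ lies in the closure under local colimits of the morphisms $x_ihx_l^R$, where $h\colon X_l\to X_i$ is arbitrary.
\end{defn}

If $(x_i)$ and $(y_l)$ are generating, then so is $(x_i\otimes y_l)$, because the tensor product of morphisms preserves local colimits in each variable.

\begin{ex}\label{ex:gen}
In $\Mod_\V(\PrL)$, a small family of left adjoints with jointly conservative right adjoints is generating. Indeed, the induced map $L\colon\bigoplus_iX_i\to M$ has a conservative, colimit-preserving, $\V$-linear right adjoint $U$. Hence $\id_M\simeq|(LU)^{\bullet+1}|$, and $LU\simeq\coprod_ix_ix_i^R$.
\end{ex}

\begin{lm}\label{lm:gen}
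Let $x_i\colon X_i\to M$ be a generating family.
\begin{enumerate}
\item A $2$-cell $\beta$ between morphisms out of $M$ is invertible if all $\beta x_i$ are. A $2$-cell $\beta$ between morphisms into $M$ is invertible if all $x_i^R\beta$ are.
\item A morphism $F\colon M\to N$ is a left adjoint if all $Fx_i$ are.
\item If $F$ is linear over some algebra, and all $x_i$ and $Fx_i$ are linear left adjoints, then $F$ is a linear left adjoint.
\end{enumerate}
\end{lm}
\begin{proof}
(1) The endomorphisms $H$ of $M$ for which $\beta H$ (resp.\ $H\beta$) is invertible are closed under local colimits and include all $x_ihx_l^R$.

(2) Call $H\colon M\to M$ extendable if there are $H'\colon N\to M$ and a $2$-cell $H\to H'F$ inducing equivalences $\Map(KH',G)\to\Map(KH,GF)$ for all $K$ and $G$. The assignment $H\mapsto H'$ is a partial left adjoint, hence a functor. A local colimit of extendable morphisms is therefore extendable, by the colimit of the corresponding $H'$. By \eqref{eq:adj}, for any $H_0\colon X_l\to M$ we have
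\[\Map(KH_0x_l^R,GF)\simeq\Map(KH_0,GFx_l)\simeq\Map(KH_0(Fx_l)^R,G),\]
so $H_0x_l^R$ is extendable. Thus $\id_M$ is extendable, and Recollection~\ref{rec:adj} applies.

(3) By (2), $F^R$ exists. Let $\beta$ be its projection map. The projection map of $Fx_i$ is the composite of a whiskering of the projection map of $x_i$ with $x_i^R\beta$. So every $x_i^R\beta$ is invertible, and (1) applies.
\end{proof}

\begin{defn}
A \emph{coreflection} is a morphism $p\colon R\to A$ with a fully faithful left adjoint $j$.

An \emph{exceptional image} of a morphism $f\colon X\to A$ is a morphism $f_!\colon A\to X$ with a $2$-cell $\gamma\colon ff_!\to\id_A$ inducing equivalences $\Map(G,f_!)\to\Map(fG,\id_A)$ for all $G\colon A\to X$.

A coreflection $p$ is \emph{tight} if $\Map(G,j)\to\Map(pG,pj)$ is an equivalence for all $G\colon A\to R$. In other words, $pj\simeq\id_A$ exhibits $j$ as $p_!$.
\end{defn}

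One should think of $f$ as a pullback functor on sheaves, and of $f_!$ as the pushforward with proper supports.

A morphism $G\colon Y\to R$ factors through $j$ exactly when the counit $jpG\to G$ is invertible. Composition with $p$ identifies the category of such $G$ with $\B(Y,A)$.

\begin{lm}\label{lm:tight}
Let $p\colon R\to A$ be a tight coreflection and $h\colon Y\to A$ a left adjoint. Then $\Map(G,jh)\to\Map(pG,pjh)$ is an equivalence for all $G\colon Y\to R$.
\end{lm}
\begin{proof}
By \eqref{eq:adj}, this is the map $\Map(Gh^R,j)\to\Map(pGh^R,pj)$.
\end{proof}

The next argument is Par\'e's \cite[Exercise IV.1.4]{ML}.

\begin{lm}\label{lm:retract}
Suppose that the hom-categories of $\B$ are idempotent complete. If $\rho\colon R\to A$ is a retract, over $A$, of a coreflection $p\colon P\to A$, then $\rho$ is a coreflection.
\end{lm}
\begin{proof}
Let $R\xrightarrow{u}P\xrightarrow{t}R$ be the retraction, and put $\ell=tj$. The unit and counit of $j\dashv p$ give an equivalence $\iota\colon\id_A\to\rho\ell$ and a $2$-cell $\lambda\colon\ell\rho\simeq tjpu\to\id_R$, with $\rho\lambda\circ\iota\rho\simeq\id$. These exhibit $G\mapsto\Map(\id_A,\rho G)$ as a retract of $G\mapsto\Map(\ell,G)$. The former functor is therefore corepresented by a retract $j_0\xrightarrow{s}\ell\xrightarrow{\pi}j_0$, with $s\pi\simeq\lambda\ell\circ\ell\iota$.

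We have $\rho(s\pi)\circ\iota\simeq\iota$, so $\rho\pi$ is invertible. Take $\rho\pi\circ\iota$ as unit and $\lambda\circ s\rho$ as counit for $j_0\dashv\rho$. The two triangle composites are $\rho\lambda\circ\iota\rho\simeq\id$ and $\pi s\pi s\simeq\id$.
\end{proof}

\section{Separated and Gorenstein algebras}\label{sec:gor}

In this section we isolate the obstruction to compactifying an algebra.

\subsection{Separated algebras}

\begin{defn}
An algebra $A$ is \emph{separated} if $\mu\colon A\otimes A\to A$ is a linear left adjoint both for the left and for the right action of $A$. We then write $\delta=\mu^R$ and $c=c_A=\delta\eta$. A separated algebra is \emph{locally rigid} if its underlying object has left and right duals, \emph{Gorenstein} if $c$ is the coevaluation of a duality, and \emph{rigid} if $\eta$ is a left adjoint.
\end{defn}

For commutative algebras in $\Mod_\V(\PrL)$, this recovers the notions of (local) rigidity in \cite{LocRig}. Linearity of $\delta$ gives
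\begin{equation}\label{eq:frob}
(\mu\otimes\id)(\id\otimes c)\simeq\delta\simeq(\id\otimes\mu)(c\otimes\id).
\end{equation}

\begin{lm}\label{lm:action}
Let $A$ be separated and let $M$ be a right $A$-module.
\begin{enumerate}
\item The action $a_M\colon M\otimes A\to M$ is a right $A$-linear left adjoint, and $a_M^R\simeq(a_M\otimes\id)(\id\otimes c)$.
\item For every linear map $F\colon M\to N$, the mate $(F\otimes\id)a_M^R\to a_N^RF$ is invertible.
\item If $M$ is a $(C,A)$-bimodule, then $a_M$ is a left $C$-linear left adjoint.
\end{enumerate}
\end{lm}
\begin{proof}
On free left modules the bar construction splits, so $M\otimes_A-$ is defined there, as a $2$-functor to $\B$. It sends the adjunction $\mu\dashv\delta$ to an adjunction $a_M\dashv a_M^R$, with the stated formula. The projection map of $\mu$ for the right action is the mate of a square of free left modules, and it is sent to the projection map of $a_M$. This proves (1).

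A linear map $F$ induces a natural transformation $M\otimes_A-\to N\otimes_A-$, and the naturality square at a left adjoint has an invertible mate. This proves (2). For (3), apply (2) to the action $C\otimes M\to M$.
\end{proof}

\begin{cor}\label{cor:maps}
Let $g\colon R\to C$ be a map of algebras, with $R$ separated and $\eta_C$ a left adjoint. Then $g$ is an $R$-linear left adjoint on both sides.
\end{cor}
\begin{proof}
As a right $R$-linear map, $g$ is the composite of $\eta_C\otimes\id\colon R\to C\otimes R$ with the action. Apply Lemma~\ref{lm:action}(1), and then take the mirror image.
\end{proof}

\begin{lm}\label{lm:criterion}
Let $C$ be an algebra with a generating family $x_i\colon X_i\to C$. Suppose that each $\mu(\id\otimes x_i)$ is a left $C$-linear left adjoint, and each $\mu(x_i\otimes\id)$ is a right $C$-linear left adjoint. Then $C$ is separated.
\end{lm}
\begin{proof}
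Apply Lemma~\ref{lm:gen}(3) to $\mu$, first with the family $(\id\otimes x_i)$ and then with $(x_i\otimes\id)$.
\end{proof}

\begin{lm}\label{lm:star}
Let $A$ be separated. For $F\colon A\to A$, whiskering and the counit $\mu\delta\to\id$ give natural equivalences
\[\Map(\mu(F\otimes\id)c,\eta)\xleftarrow{\ \simeq\ }\Map(F,\id_A)\xrightarrow{\ \simeq\ }\Map(\mu(\id\otimes F)c,\eta).\]
\end{lm}
\begin{proof}
Write $\Map_A$ for spaces of $2$-cells in left $A$-modules. Then
\[\Map(F,\id_A)\simeq\Map_A(\mu(\id\otimes F),\mu)\simeq\Map_A(\mu(\id\otimes F)\delta,\id_A)\simeq\Map(\mu(\id\otimes F)c,\eta).\]
The outer steps use that $A\otimes A$ and $A$ are free modules. The middle step is \eqref{eq:adj} for $\mu\dashv\delta$. The other equivalence is the mirror image.
\end{proof}

\subsection{The Gorenstein condition}

\begin{lm}\label{lm:counit}
A separated algebra $A$ is Gorenstein if and only if it has a \emph{counit}, that is, a morphism $\epsilon\colon A\to\one$ with $(\epsilon\otimes\id)c\simeq\eta\simeq(\id\otimes\epsilon)c$. Rigid algebras are Gorenstein.
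\end{lm}
\begin{proof}
By \eqref{eq:frob}, an equivalence $(\epsilon\otimes\id)c\simeq\eta$ gives $(\epsilon\otimes\id)\delta\simeq\id$, and likewise on the other side. If $\epsilon$ is a counit, then by \eqref{eq:frob} these are the two triangle identities for $c$ and $\epsilon\mu$.

Conversely, let $\ev$ be an evaluation for $c$. Put $\epsilon_1=\ev(\eta\otimes\id)$ and $\epsilon_2=\ev(\id\otimes\eta)$. Then $(\epsilon_1\otimes\id)c\simeq\eta\simeq(\id\otimes\epsilon_2)c$, and so $\epsilon_1\simeq(\epsilon_1\otimes\epsilon_2)\delta\simeq\epsilon_2$ is a counit.

If $A$ is rigid, passing to right adjoints in the unit laws shows that $\eta^R$ is a counit.
\end{proof}

The Gorenstein condition enters our construction through the next lemma.

\begin{lm}\label{lm:shriek}
Let $A$ be Gorenstein, and let $f\colon X\to A$ be a morphism such that $m=\mu(\id\otimes f)\colon A\otimes X\to A$ is a left adjoint. Then $f$ has an exceptional image, and
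\[(\id\otimes f_!)c\simeq m^R\eta.\]
This formula determines $f_!$. The pair $(f_!,\gamma)$ is preserved by every monoidal $2$-functor.
\end{lm}
\begin{proof}
For $G\colon A\to X$, Lemma~\ref{lm:star} gives
\[\Map(fG,\id_A)\simeq\Map(m(\id\otimes G)c,\eta)\simeq\Map((\id\otimes G)c,m^R\eta).\]
Since $c$ is a coevaluation, $G\mapsto(\id\otimes G)c$ is an equivalence $\B(A,X)\to\B(\one,A\otimes X)$. So the displayed functor of $G$ is representable. A pair $(G,\gamma)$ represents it exactly when the corresponding $2$-cell $(\id\otimes G)c\to m^R\eta$ is invertible, and monoidal $2$-functors preserve this condition.
\end{proof}

\begin{prop}\label{prop:necessary}
Let $R$ be separated, and let $p\colon R\to A$ be a map of algebras which is a coreflection.
\begin{enumerate}
\item The adjunction $j\dashv p$ is $R$-linear on both sides.
\item The algebra $A$ is separated.
\item If $R$ is Gorenstein, so is $A$.
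\item If $A$ is Gorenstein, then $p$ is tight.
\end{enumerate}
\end{prop}
\begin{proof}
Let $a=\mu_A(\id\otimes p)$ be the right action of $R$ on $A$.

(1) By Lemma~\ref{lm:action}(2), the mate $(p\otimes\id)\delta_R\to a^Rp$ is invertible. Passing to left adjoints, $ja\to\mu_R(j\otimes\id)$ is invertible. The other side is the mirror image.

(2) We have $\mu_A\simeq a(\id\otimes j)$. By Lemma~\ref{lm:action}(3), this is a composite of left $A$-linear left adjoints. Together with the mirror image, this shows that $A$ is separated. Since $a^R\eta_A\simeq(p\otimes\id)c_R$, it also gives $c_A\simeq(p\otimes p)c_R$.

(3) Put $e=j\eta_A$. By (1), $jp\simeq\mu_R(e\otimes\id)\simeq\mu_R(\id\otimes e)$. Thus \eqref{eq:frob} gives $(jp\otimes\id)c_R\simeq\delta_Re\simeq(\id\otimes jp)c_R$. Composing with $p\otimes\id$ and with $\id\otimes p$, we get
\begin{equation}\label{eq:graph}
(p\otimes\id)c_R\simeq(\id\otimes j)c_A,\qquad(\id\otimes p)c_R\simeq(j\otimes\id)c_A.
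\end{equation}
Hence, if $\epsilon$ is a counit of $R$, then $\epsilon j$ is a counit of $A$.

(4) By Lemma~\ref{lm:shriek} and \eqref{eq:graph}, some $\gamma\colon pj\to\id_A$ exhibits $j$ as $p_!$. Test its universal property on $G=jK$, for $K\colon A\to A$. As $j$ is fully faithful, we find that composition with $\id_A\simeq pj\xrightarrow{\gamma}\id_A$ is a self-equivalence of $\Map(K,\id_A)$ for every $K$. So $\gamma$ is invertible, and $p$ is tight.
\end{proof}

\subsection{The braided case}

\begin{thm}\label{thm:braided}
Let $\B$ be an $\E_2$-monoidal $2$-category with idempotent complete hom-categories. Every locally rigid $\E_2$-algebra $A$ in $\B$ is Gorenstein.
\end{thm}
\begin{proof}
Choose a duality $\ev\colon A^\vee\otimes A\to\one$, $\coev\colon\one\to A\otimes A^\vee$, and put
\[\Psi=(\ev\otimes\id)(\id\otimes c)\colon A^\vee\to A.\]
Then $c\simeq(\id\otimes\Psi)\coev$, so $A$ is Gorenstein if and only if $\Psi$ is an equivalence.

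Assume first that the functor $\Psi\circ-\colon\B(\one,A^\vee)\to\B(\one,A)$ has a right adjoint. Let $\varphi\colon\one\to A^\vee$ be its value at $\eta$. The object $A^\vee$ is a right $A$-module, whose action $a$ satisfies $\ev(a\otimes\id)\simeq\ev(\id\otimes\mu)$. By \eqref{eq:frob},
\[\Psi a\simeq(\ev\otimes\id)(\id\otimes\delta)\simeq\mu(\Psi\otimes\id).\]
Let $\tau$ denote the braiding of $\B$. Since $\mu\tau\simeq\mu$, it follows that $\Psi a\simeq\mu(\id\otimes\Psi)\tau$.

The functor $F\mapsto w_F:=\tau^{-1}(F\otimes\id)\coev$ is an equivalence $\B(A,A)\to\B(\one,A^\vee\otimes A)$. By the previous formula, $\Psi aw_F\simeq\mu(F\otimes\id)c$. Lemmas~\ref{lm:star} and~\ref{lm:action} now give, naturally in $F$,
\[\Map(w_F,\tau^{-1}\coev)\simeq\Map(F,\id_A)\simeq\Map(\Psi aw_F,\eta)\simeq\Map(w_F,a^R\varphi).\]
By the Yoneda lemma,
\[\tau^{-1}\coev\simeq a^R\varphi\simeq(a\otimes\id)(\varphi\otimes c).\]
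Let $\eta^\vee=\ev(\id\otimes\eta)\colon A^\vee\to\one$, so that $\eta^\vee a\simeq\ev$. Compose the last display with $\eta^\vee\otimes\id$. The result is $\eta\simeq(\epsilon\otimes\id)c$, where $\epsilon=\ev(\varphi\otimes\id)$. Passing to right adjoints in $\mu\tau\simeq\mu$ gives $\tau^{-1}c\simeq c$, and hence $(\id\otimes\epsilon)c\simeq(\epsilon\otimes\id)c$. So $\epsilon$ is a counit, and $A$ is Gorenstein by Lemma~\ref{lm:counit}.

In general, let $\widehat\B$ be obtained from $\B$ by replacing each hom-category with its category of presheaves, in a larger universe if necessary. This is a change of enrichment along a lax symmetric monoidal functor \cite{GH}. Thus $\widehat\B$ is $\E_2$-monoidal, and the Yoneda embeddings give an $\E_2$-monoidal $2$-functor $\B\to\widehat\B$. The case just treated applies in $\widehat\B$, so $\Psi$ is an equivalence there. Hence each functor $\Psi\circ-\colon\B(X,A^\vee)\to\B(X,A)$ induces an equivalence on presheaves. By idempotent completeness it is an equivalence, and so is $\Psi$.
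\end{proof}

\subsection{A counterexample}

Let $k$ be a field, $\V=D(k)$, and $\Lambda$ a finite dimensional $k$-algebra. Put $\M=D(\Lambda)$ and $\W_\Lambda=\Fun^L_\V(\M,\M)$. This is the derived category of $\Lambda$-bimodules, with the derived tensor product over $\Lambda$.

\begin{prop}\label{prop:counter}
The $\E_1$-algebra $\W_\Lambda$ is locally rigid over $\V$. It is Gorenstein if and only if $\Lambda$ has finite injective dimension both as a left and as a right module.
\end{prop}
\begin{proof}
We have $\W_\Lambda\simeq\M\otimes\M^\vee$, which is dualizable, with $\eta=\coev$ and $\mu=\id\otimes\ev\otimes\id$. The functor $\ev\colon\M^\vee\otimes\M\to\V$ sends the compact generator to $\Lambda$, which is compact in $\V$. So $\ev$ is a left adjoint. Its right adjoint sends $k$ to the bimodule $\Lambda^*=\mathrm{Hom}_k(\Lambda,k)$. The $2$-functor $\M\otimes-\otimes\M^\vee$ takes values in $\W_\Lambda$-bimodules, so $\W_\Lambda$ is separated, with $c=(\id\otimes\ev^R\otimes\id)\coev$.

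Thus $c\in\M\otimes\M^\vee\otimes\M\otimes\M^\vee$ is $\coev$ in the outer two factors and $\Lambda^*$ in the inner two. Under $\W_\Lambda^\vee\simeq\M\otimes\M^\vee$, the associated map $\W_\Lambda^\vee\to\W_\Lambda$ is $N\mapsto\Lambda^*\otimes_\Lambda N$. So $\W_\Lambda$ is Gorenstein if and only if $\Lambda^*$ is an invertible bimodule.

An invertible bimodule is perfect on both sides, since equivalences preserve compact objects. For $\Lambda^*$, perfectness on both sides is the stated condition on $\Lambda$. Conversely, under that condition $\Lambda^*$ is a compact generator of $\M$ with derived endomorphism ring $\Lambda$, and so it is invertible (cf.\ \cite{Happel}).
\end{proof}

\begin{ex}\label{ex:counter}
Let $\Lambda=k[x,y]/(x,y)^2$. The module $\Lambda^*$ has dimension $3$ and needs two generators, so it is not free. Over a commutative artinian local ring, it therefore has infinite projective dimension. Hence $\W_\Lambda$ is not Gorenstein.

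Take $k=\mathbb Q$. Then $\W_\Lambda$ is also locally rigid over $\Sp$, since it is compactly generated and $D(\mathbb Q)$ is an idempotent $\Sp$-algebra. It is not Gorenstein over $\Sp$, since this property is preserved by base change to $D(\mathbb Q)$.
\end{ex}

\section{The one-point compactification}\label{sec:onept}

From now on $\B$ is a right exact $\E_n$-monoidal $2$-category, and algebras are $\E_n$-algebras unless stated otherwise.

\begin{defn}
Let $p_i\colon R_i\to A_i$, for $1\leq i\leq k$, and $p\colon R\to A$ be coreflections, with left adjoints $j_i$ and $j$. A morphism $F\colon R_1\otimes\dots\otimes R_k\to R$ is \emph{strict} if $F(\id\otimes\dots\otimes j_i\otimes\dots\otimes\id)$ factors through $j$ for every $i$.
\end{defn}

The morphisms of $\Comp(A)$ are the strict algebra maps over $A$. Here is the precise form of Theorem~\ref{thmB}.

\begin{thm}\label{thm:main}
Let $f\colon B\to A$ be a map of algebras, with $B$ separated and $A$ Gorenstein. There is a factorization $B\xrightarrow{u}P(f)\xrightarrow{p}A$ of $f$ in $\Alg_{\E_n}(\B)$ with the following properties.
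\begin{enumerate}
\item The map $u$ is a left adjoint, $p$ is a coreflection, and $P(f)$ is separated. If $B$ is Gorenstein or rigid, then so is $P(f)$.
\item Consider a commutative square of algebras
\[\begin{tikzcd}
B\arrow[rr,"g"]\arrow[d,"u"']&&R\arrow[d,"p'"]\\
P(f)\arrow[r,"p"']\arrow[urr,dashed]&A\arrow[r,"\phi"']&A'
\end{tikzcd}\]
where $R$ is separated, $A'$ is Gorenstein, $p'$ is a coreflection and $\phi$ is a left adjoint. The space of strict algebra maps filling the square is contractible.
\item The factorization is preserved by the $2$-functors of Theorem~\ref{thmA}(3).
\end{enumerate}
\end{thm}

We fix $f$ for the rest of this section. We first build $P=P(f)$ as an object, then give it an algebra structure, and finally prove that it is separated.

\subsection{The underlying object}

The following picture guides the construction. A sheaf $\mathcal F$ on the one-point compactification $X^+$ gives a sheaf on $X$ together with a factorization
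\[\Gamma_c(X,\mathcal F)\to\Gamma(X^+,\mathcal F)\to\Gamma(X,\mathcal F).\]
We use the two maps as generators, and the value of their composite as a relation.

\begin{cons}\label{cons:P}
By Lemmas~\ref{lm:action} and~\ref{lm:shriek}, $f$ has an exceptional image $(f_!,\gamma)$. Let $P$ be the universal object equipped with morphisms $u\colon B\to P$ and $j\colon A\to P$, a $2$-cell $\alpha\colon jf\to u$, and a commutative triangle
\[\begin{tikzcd}
jff_!\arrow[r,"\alpha f_!"]\arrow[dr,"j\gamma"']&uf_!\arrow[d,"\theta"]\\
&j.
\end{tikzcd}\]
Explicitly, let $S=A\sqcup_B([1]\odot B)$, glued along $f$ and the vertex $0$. The $2$-cells $\alpha f_!$ and $j\gamma$ define a map $\Lambda^2_0\odot A\to S$, and
\[P=S\sqcup_{\Lambda^2_0\odot A}([2]\odot A).\]
Define $p\colon P\to A$ and $r\colon P\to B$ by the following data, with the evident triangles:
\begin{align*}
pu&=f,&pj&=\id_A,&p\alpha&=\id,&p\theta&=\gamma,\\
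ru&=\id_B\sqcup f_!f,&rj&=f_!,&r\alpha&=\mathrm{in}_2,&r\theta&=(\id,f_!\gamma).
\end{align*}
\end{cons}

\begin{prop}\label{prop:P}
The object $P$ has the following properties.
\begin{enumerate}
\item There is an adjunction $j\dashv p$ with unit $\id_A\simeq pj$.
\item There is an adjunction $u\dashv r$ with unit $\mathrm{in}_1\colon\id_B\to ru$.
\item The family $(u,j)$ is generating.
\item The coreflection $p$ is tight.
\item The map $m=\mu_A(p\otimes\id)\colon P\otimes A\to A$ is a right $A$-linear left adjoint, and $m^R\simeq(j\otimes\id)\delta_A$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $X,X'$ be $[2]$-indexed diagrams in a category with finite colimits. The left Kan extension of $X|_{\Lambda^2_0}$ is $X_0\to X_1\to X_1\sqcup_{X_0}X_2$. One recovers $X$ by pushing out its last vertex along the codiagonal $X_1\sqcup_{X_0}X_1\to X_1$. Hence
\[\Map(X,X')\simeq\Map(X|_{\Lambda^2_0},X'|_{\Lambda^2_0})\times_{\Map(X_1\sqcup_{X_0}X_1,X'_2)}\Map(X_1,X'_2).\]
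Put $d=uf_!\sqcup_{jff_!}uf_!$. For $F,G\colon P\to C$ we obtain, naturally in $G$,
\begin{equation}\label{eq:maps}
\begin{aligned}
\Map(F,G)&\simeq N(F,G)\times_{\Map(Fd,Gj)}\Map(Fuf_!,Gj),\quad\text{where}\\
N(F,G)&=\Map(Fu,Gu)\times_{\Map(Fjf,Gu)}\Map(Fj,Gj).
\end{aligned}
\end{equation}

(1) Let $F=Kp$. Then $F\alpha$ is invertible, and hence so is $Fd\to Fuf_!$. Thus \eqref{eq:maps} reduces to $\Map(Kp,G)\simeq\Map(K,Gj)$, and Recollection~\ref{rec:adj} applies.

(2) Let $F=Kr$. Then $N(F,G)\simeq\Map(K,Gu)\times\Map(Kf_!,Gj)$. The map $Fd\to Fuf_!$ is the coproduct of the codiagonal of $Kf_!$ with the identity of $Kf_!ff_!$. So a point of $\Map(F,G)$ is a pair $(a,b)\in N(F,G)$ with a homotopy $b\simeq G\theta\circ af_!$. The projection to $a\in\Map(K,Gu)$ is therefore an equivalence, and Recollection~\ref{rec:adj} applies again.

(3) Take $F=\id_P$. By (1) and (2), every term in \eqref{eq:maps} is a corepresentable functor of $G$. The Yoneda lemma then builds $\id_P$ by pushouts from $ur$, $jfr$, $jp$, $uf_!p$ and $jff_!p$.

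(4) By the proof of (3), every $G\colon A\to P$ is built by pushouts from morphisms of the form $jG'$ and $uG'$. It suffices to treat these. For $jG'$, the map $\Map(jG',j)\to\Map(pjG',pj)$ is an equivalence by (1). For $uG'$, note that the mate $f_!\to ruf_!\to rj$ of $\theta$ is the identity. So $\theta$ induces an equivalence $\Map(G',f_!)\to\Map(uG',j)$. Its composite with $p\colon\Map(uG',j)\to\Map(fG',\id_A)$ is induced by $p\theta=\gamma$, and is therefore an equivalence too.

(5) The restrictions of $m$ along $u\otimes\id$ and $j\otimes\id$ are $\mu_A(f\otimes\id)$ and $\mu_A$. Both are right $A$-linear left adjoints, the first by the mirror image of Lemma~\ref{lm:action}(3). By Lemma~\ref{lm:gen}(3), so is $m$. By (4) we have $j\simeq p_!$, so the mirror image of Lemma~\ref{lm:shriek} gives $m^R\eta\simeq(j\otimes\id)c_A$. The formula for $m^R$ follows by right linearity.
\end{proof}

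\subsection{The algebra structure}

All the coherences for the multiplication on $P$ come from one unique lifting property.

\begin{lm}\label{lm:lift}
Let $p'\colon R\to A'$ be a tight coreflection with left adjoint $j'$. Consider a commutative square in $\B$
\[\begin{tikzcd}
Y\otimes B\otimes Z\arrow[r,"F_0"]\arrow[d,"\id\otimes u\otimes\id"']&R\arrow[d,"p'"]\\
Y\otimes P\otimes Z\arrow[r,"\bar F"']&A'
\end{tikzcd}\]
such that $h=\bar F(\id\otimes j\otimes\id)$ is a left adjoint. The space of fillers $F$ for which $F(\id\otimes j\otimes\id)$ factors through $j'$ is contractible.
\end{lm}
\begin{proof}
The functor $Y\otimes-\otimes Z$ preserves the colimits in Construction~\ref{cons:P}. We omit it from the notation for $f$, $f_!$ and the $2$-cells. A filler of the required kind then consists of three successive choices:
\begin{enumerate}
\item a lift $v$ of $h$ which factors through $j'$;
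\item a lift $vf\to F_0$ of $\bar F\alpha$;
\item an extension of $v\gamma\colon vff_!\to v$ along $vff_!\to F_0f_!$, lifting the given one in $A'$.
\end{enumerate}
The first choice is contractible, with $v\simeq j'h$. The second is contractible because $j'\dashv p'$. By Lemma~\ref{lm:tight}, $p'$ induces equivalences on both $\Map(F_0f_!,j'h)$ and $\Map(vff_!,j'h)$. So the third is contractible as well.
\end{proof}

\begin{cor}\label{cor:lift}
Let $p'\colon R\to A'$ be a tight coreflection, $\phi\colon A\to A'$ a left adjoint, and $\mu_k\colon A^{\otimes k}\to A$ the iterated multiplication, $k\geq0$. Every commutative square
\[\begin{tikzcd}[column sep=large]
B^{\otimes k}\arrow[r]\arrow[d,"u^{\otimes k}"']&R\arrow[d,"p'"]\\
P^{\otimes k}\arrow[r,"\phi\mu_kp^{\otimes k}"']&A'
\end{tikzcd}\]
has a contractible space of strict fillers.
\end{cor}
\begin{proof}
Factor $u^{\otimes k}$ through the objects $P^{\otimes i}\otimes B^{\otimes(k-i)}$. At the $i$-th step, the morphism $h$ of Lemma~\ref{lm:lift} is
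\[\phi\mu_k(p^{\otimes(i-1)}\otimes\id_A\otimes f^{\otimes(k-i)}).\]
It is a composite of $\phi$ and of the maps $\mu_A(p\otimes\id)$ and $\mu_A(\id\otimes f)$, tensored with identities. These are left adjoints by Proposition~\ref{prop:P}(5) and Lemma~\ref{lm:action}. So there is a contractible space of fillers $F$ such that
\begin{equation}\label{eq:weak}
F(\id_P^{\otimes(i-1)}\otimes j\otimes u^{\otimes(k-i)})\text{ factors through }j'\text{ for all }i.
\end{equation}
Strictness implies \eqref{eq:weak}. For the converse, apply Lemma~\ref{lm:gen}(1) to the counit of $j'\dashv p'$. It suffices to show that $F(x_1\otimes\dots\otimes x_k)$ factors through $j'$ whenever each $x_l$ is $u$ or $j$ and at least one is $j$. This follows from \eqref{eq:weak}, for the last index $i$ with $x_i=j$.
\end{proof}

\begin{prop}\label{prop:alg}
There is a contractible space of lifts of $B\xrightarrow{u}P\xrightarrow{p}A$ to a factorization of $f$ in $\Alg_{\E_n}(\B)$ for which all operations $P^{\otimes k}\to P$ are strict. This factorization satisfies Theorem~\ref{thm:main}(2).
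\end{prop}
\begin{proof}
Let $\mathcal B$ be the underlying $\E_n$-monoidal category of $\B$, and give $\Fun([2],\mathcal B)$ the pointwise structure. Strict morphisms are closed under operadic composition. So there is a suboperad $\mathcal T^\otimes\subset\Fun([2],\mathcal B)^\otimes$ whose objects are the diagrams in which the second map is a coreflection, and whose operations are those with strict middle component. Restriction to the long edge gives a map $\mathcal T^\otimes\to\Fun([1],\mathcal B)^\otimes$ over $\E_n^\otimes$.

The algebra map $f$ is a section $\E_n^\otimes\to\Fun([1],\mathcal B)^\otimes$. Pull $\mathcal T^\otimes$ back along it, and let $\mathcal O^\otimes\to\E_n^\otimes$ be the full suboperad on the object $B\to P\to A$. Every $\omega\in\E_n(k)$ is connected by a path to an operation from $\E_1(k)$. So the fibre of $\mathcal O(k)\to\E_n(k)$ over $\omega$ is a space of strict fillers as in Corollary~\ref{cor:lift}, with $p'=p$ and $\phi=\id$. It is contractible because $p$ is tight. Thus $\mathcal O^\otimes\to\E_n^\otimes$ is an equivalence, and its space of sections is contractible. This is the first claim.

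Now take a square as in Theorem~\ref{thm:main}(2). By Proposition~\ref{prop:necessary}, $B\to R\to A'$ is an algebra in $\mathcal T$, and $p'$ is tight. For two sections $X,X'$ of an operad over $\E_n^\otimes$, the end formula \cite[Proposition 5.1]{GHN} gives
\[\Map(X,X')\simeq\lim_{\omega\colon s\to t}\Map_\omega(X(s),X'(t)).\]
Here the limit is over the twisted arrow category of $\E_n^\otimes$, and $\Map_\omega$ denotes maps over $\omega$. Each term is a product of spaces of operations.

Apply this formula in $\mathcal T^\otimes$ and in $\Fun([1],\mathcal B)^\otimes$, and take the fibre over the map $f\to p'g$ given by $(\id_B,\phi)$. This presents the space of strict algebra fillers as a limit of products of the contractible spaces of Corollary~\ref{cor:lift}.
\end{proof}

\subsection{Separatedness}

\begin{prop}\label{prop:sep}
The algebra $P$ is separated.
\end{prop}
\begin{proof}
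We apply Lemma~\ref{lm:criterion} to $(u,j)$. The definition of $P$ makes no reference to left or right, so it suffices to treat one side. The map $\mu_P(\id\otimes u)$ is a left $P$-linear left adjoint by Lemma~\ref{lm:action}(3), since $B$ is separated. It remains to treat $\mu_P(\id\otimes j)$.

The map $m=\mu_A(p\otimes\id)$ is the left action of $P$ on $A$. The mate $jm\to\mu_P(\id\otimes j)$ becomes invertible after applying $p$, and its target factors through $j$ by strictness. So it is invertible, and $j\dashv p$ is an adjunction of left $P$-modules. In particular, $\mu_P(\id\otimes j)\simeq jm$ as linear maps out of the free module $P\otimes A$. It now suffices to show that $m$ is a left $P$-linear left adjoint.

By Proposition~\ref{prop:P}(5), $m$ is a left adjoint and $m^R$ factors through $j\otimes\id$. Consider the projection map
\[\beta\colon(\mu_P\otimes\id)(\id\otimes m^R)\to m^Rm.\]
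Its target factors through $j\otimes\id$, and so does its source, by strictness of $\mu_P$. It is therefore enough to show that $(p\otimes\id)\beta$ is invertible.

Now $j\otimes\id$ is a $P$-linear left adjoint, with right adjoint $p\otimes\id$. By pasting of mates, $(p\otimes\id)\beta$ agrees up to an equivalence with the projection map of the $P$-linear morphism $m(j\otimes\id)\simeq\mu_A$. This projection map is invertible, because $P$ acts through $p$ and $A$ is separated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:P}, \ref{prop:alg} and~\ref{prop:sep} give (2) and the first sentence of (1). If $B$ is rigid, then $\eta_P\simeq u\eta_B$ is a left adjoint, so $P$ is rigid.

Next, compute the right adjoint of $\mu_P(\id\otimes u)$ both as a composite and by Lemma~\ref{lm:action}(1). Evaluating at $\eta_P$ gives $(\id\otimes r)c_P\simeq(u\otimes\id)c_B$. By this formula and its mirror image, if $\epsilon$ is a counit of $B$, then $\epsilon r$ is a counit of $P$. This completes (1).

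For (3), let $\Phi$ be such a $2$-functor. It preserves separated and Gorenstein algebras, and it preserves $(f_!,\gamma)$ by Lemma~\ref{lm:shriek}. It also preserves the colimits of Construction~\ref{cons:P}. So $\Phi P(f)\simeq P(\Phi f)$ as factorizations of the morphism $\Phi f$. The operations of $\Phi P(f)$ are strict, so the two algebra structures agree by Proposition~\ref{prop:alg}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmB}]
Theorem~\ref{thmB} is contained in Theorem~\ref{thm:main}.

If $A$ has a compactification, it is Gorenstein by Lemma~\ref{lm:counit} and Proposition~\ref{prop:necessary}. If $A$ is Gorenstein, put $A^+=P(\eta\colon\one\to A)$. By Theorem~\ref{thm:main}, this is a compactification, it is initial (take $\phi=\id$), and it is preserved by the stated $2$-functors. For $n\geq2$, Gorenstein and locally rigid algebras coincide by Theorem~\ref{thm:braided}. For $n=1$ they differ by Example~\ref{ex:counter}.
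\end{proof}

\section{Rigidification}\label{sec:rig}

A \emph{rigidification} of an algebra $A$ is a terminal object $\rho\colon\Rig(A)\to A$ among rigid algebras with a map to $A$.

\subsection{The terminal compactification}

\begin{thm}\label{thm:terminal}
Suppose that $A$ has a rigidification. Then $\rho$ is a compactification if and only if $A$ is Gorenstein. In that case it is terminal in $\Comp(A)$.
\end{thm}
\begin{proof}
Necessity is Proposition~\ref{prop:necessary}. Let $A$ be Gorenstein. By Theorem~\ref{thm:main}, $\rho$ factors through the compactification $P(\rho)\to A$. By terminality, $\Rig(A)$ is a retract of $P(\rho)$ over $A$. So $\rho$ is a coreflection by Lemma~\ref{lm:retract}.

Let $R$ be any compactification, and let $g\colon R\to\Rig(A)$ be the unique algebra map over $A$. We must show that $g$ is strict. Let $h\colon A^+\to R$ be the strict map. There is a strict map $A^+\to\Rig(A)$ over $A$, and by terminality it is $gh$. Hence $gj_R\simeq ghj_{A^+}$ factors through $j_{\Rig(A)}$.
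\end{proof}

For the rest of the paper, $\B=\Mod_\V(\PrL)$ with $\V\in\CAlg(\PrL)$. Let $\Mod(\V)^{\mathrm{dbl}}$ be the category of dualizable modules and left adjoints. Let $\PrL_\kappa$ be the category of $\kappa$-compactly generated categories and colimit-preserving functors that preserve $\kappa$-compact objects.

\begin{thm}[{Ramzi, \cite[Theorems 3.4 and 1.63]{Dbl}}]\label{thm:dbl}
Let $\kappa$ be an uncountable regular cardinal with $\V\in\CAlg(\PrL_\kappa)$. Then $\Mod(\V)^{\mathrm{dbl}}$ is contained in $\Mod_\V(\PrL_\kappa)$. The inclusion has a right adjoint, which sends $\M$ to the category $\PP_\V(\M^\kappa)$ of enriched presheaves.
\end{thm}

\begin{thm}\label{thm:exists}
Every $\E_n$-algebra $\W$ in $\Mod_\V(\PrL)$ has a rigidification $\Rig_\V(\W)$. It is also the rigidification of the underlying $\E_m$-algebra of $\W$, for $1\leq m\leq n$.
\end{thm}
\begin{proof}
Choose $\kappa$ as above so that $\W$ is an algebra in $\Mod_\V(\PrL_\kappa)$. The inclusion in Theorem~\ref{thm:dbl} is symmetric monoidal. So the adjunction lifts to $\E_m$-algebras, compatibly for all $m$. In particular, $Q=\PP_\V(\W^\kappa)$ is an $\E_n$-algebra in $\Mod(\V)^{\mathrm{dbl}}$, and $\eta_Q$ is a left adjoint.

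Let $R$ be a rigid $\E_m$-algebra. It is an algebra in $\Mod(\V)^{\mathrm{dbl}}$ by Lemma~\ref{lm:counit}. Every algebra map $R\to Q$ is a left adjoint by Corollary~\ref{cor:maps}. Every algebra map $R\to\W$ preserves $\kappa$-compact objects, since it is the composite of $\eta_\W\otimes\id_R$ with the action, which is a left adjoint. Hence
\begin{equation}\label{eq:Q}
\Map_{\Alg_{\E_m}(\B)}(R,Q)\simeq\Map_{\Alg_{\E_m}(\B)}(R,\W).
\end{equation}

Consider all maps
\[x=\mu_k(g_1\otimes\dots\otimes g_k)\colon R_1\otimes\dots\otimes R_k\to Q,\qquad k\geq0,\]
where each $g_i$ is an $\E_1$-algebra map out of a rigid $\E_1$-algebra. Let $Q_0\subset Q$ be generated by their images under colimits. Each $x$ is a morphism of $\Mod(\V)^{\mathrm{dbl}}$, so $Q_0$ is generated by $\kappa$-compact objects of $Q$. Thus $Q_0$ is presentable, and a small set of maps $x$ suffices to generate it. It contains the unit and is closed under $\V$-tensors and products, so it is an $\E_n$-subalgebra of $Q$.

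Regarded as maps to $Q_0$, the $x$ are still left adjoints. In particular the unit of $Q_0$ is one. By Example~\ref{ex:gen}, our small set is a generating family of $Q_0$. The map $\mu(\id\otimes x)$ is a composite of actions $Q_0\otimes R_i\to Q_0$, tensored on the right with identities. It is therefore a left $Q_0$-linear left adjoint, by Lemma~\ref{lm:action}(3). The mirror image holds too, so $Q_0$ is rigid by Lemma~\ref{lm:criterion}.

Every map from a rigid $\E_m$-algebra to $Q$ factors uniquely through the full subalgebra $Q_0$. By \eqref{eq:Q}, the composite $Q_0\to Q\to\W$ is a rigidification for every $m$.
\end{proof}

Theorems~\ref{thm:terminal} and~\ref{thm:exists} prove parts (1) and (2) of Theorem~\ref{thmC}.

\subsection{Over a stable base}\label{sec:stable}

Assume that $\V$ is stable and $\W$ is Gorenstein.

\begin{cons}
Let $p\colon R\to\W$ be a compactification. By Proposition~\ref{prop:necessary}(1), $j(\W)$ is a two-sided ideal. So the Verdier quotient $q\colon R\to\partial R$ is a map of algebras, and it is initial among algebra maps that kill $j(\W)$ (cf.\ \cite[Proposition 2.2.1.9]{HA}). The cofibre sequence
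\begin{equation}\label{eq:cofib}
jp\to\id_R\to q^Rq
\end{equation}
shows that $q$ is a left adjoint in $\B$. Since $qq^R\simeq\id$, the single map $q$ is a generating family. So $\partial R$ is rigid, by Lemmas~\ref{lm:action}(3) and~\ref{lm:criterion}. Strict maps descend uniquely to the quotients, so $\partial$ is a functor on $\Comp(\W)$.
\end{cons}

Write $T=\Rig_\V(\W)$. The following is part (3) of Theorem~\ref{thmC}.

\begin{thm}\label{thm:busby}
The functor $\partial$ is an equivalence from $\Comp(\W)$ to the category of rigid algebras $Z$ with a map $\phi\colon Z\to\partial T$. Its inverse is $Z\mapsto T_Z=T\times_{\partial T}Z$.
\end{thm}
\begin{proof}
In this proof, right adjoints are first formed as functors of underlying categories, with their lax linear structures. We write $p,j,q$ for the functors attached to $T$, and $g\colon T_Z\to T$, $q_Z\colon T_Z\to Z$ for the projections.

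\emph{The boundary of $T_Z$.} The functor $j_Z(w)=(jw,0)$ is a fully faithful $\V$-linear left adjoint of $pg$, and its image is the kernel of $q_Z$. The right adjoint of $q_Z$ is $z\mapsto(q^R\phi z,z)$, which is fully faithful. So $q_Z$ identifies $Z$ with $T_Z/j_Z(\W)$.

\emph{Rigidity of $T_Z$.} By Corollary~\ref{cor:maps}, $q$ and $\phi$ are linear left adjoints on both sides. By the formula for its right adjoint, so is $q_Z$. We claim the same for $g$.

We have $\Map((x,z),j_Zw)\simeq\Map(x,jw)$, so the unit $j_Z\to g^Rgj_Z=g^Rj$ is invertible. Also $g^Rq^R\simeq q_Z^R\phi^R$. Applying $g^R$ to \eqref{eq:cofib} gives a cofibre sequence of lax linear functors
\[j_Zp\to g^R\to q_Z^R\phi^Rq.\]
The outer terms preserve colimits and are linear over $\V$ and over $T_Z$ on both sides. So the same holds for $g^R$, which proves the claim.

Mapping spaces in $T_Z$ are pullbacks. Thus for any morphism $F$ of $\B$ with target $T_Z$,
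\[F^R\simeq(gF)^Rg\times_{(qgF)^Rqg}(q_ZF)^Rq_Z.\]
By stability, $F$ is a (linear) left adjoint as soon as $gF$ and $q_ZF$ are. This applies to the unit of $T_Z$. It also applies to the multiplication, for which the two composites are $\mu_T(g\otimes g)$ and $\mu_Z(q_Z\otimes q_Z)$. Hence $T_Z$ is a compactification, and $\partial T_Z\simeq Z$ naturally in $Z$.

\emph{Every compactification has this form.} For $R\in\Comp(\W)$, there is a natural strict map $h\colon R\to R'=T_{\partial R}$, which induces an equivalence on boundaries. Let $K$ be the cofibre of the unit $\id_R\to h^Rh$. It is $R$-linear by Corollary~\ref{cor:maps}.

The map $\Map(x,y)\to\Map(hx,hy)$ is an equivalence if $x\in j_R(\W)$, since both sides are then computed in $\W$. It is also an equivalence if $p_Ry=0$, since both sides are then computed in the boundary. The first fact gives $p_RK=0$. So for $e=j_Rp_R(\one)$ we have $K(e)\simeq K(\one)\otimes e\simeq j_Rp_RK(\one)=0$. The second fact gives $K(\one/e)=0$. Hence $K(\one)=0$, and $K=0$ by linearity.

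Thus $h$ is fully faithful. Its image contains $j_{R'}(\W)$ and $\ker(p_{R'})\simeq\partial R'$, and is closed under extensions. By \eqref{eq:cofib}, $h$ is an equivalence.
\end{proof}

\begin{ex}
The initial rigid algebra is $\V$. So by Theorem~\ref{thm:busby}, $\W^+$ is the unique compactification with boundary $\V$. If $X$ is a locally compact Hausdorff space, then $\Sh(X^+)$ is rigid over $\Sp$ \cite[Section 4.2]{LocRig}, and it is a compactification of $\Sh(X)$ with boundary $\Sp$. Hence $\Sh(X)^+\simeq\Sh(X^+)$.
\end{ex}

\begin{rmk}\label{rmk:compare}
By Proposition~\ref{prop:P}(2), the endomorphism object of the unit of $\W^+$ is $\one\sqcup\eta_!\eta$. This is the unitalization of the compactly supported cohomology of $\W$. In Efimov's one-point rigidification, as in $\Rig_\Sp(\W)$, the unit instead has the same endomorphisms as in $\W$.

This is why those constructions do not commute with base change, even for commutative algebras. For the category $\Sp_p$ of $p$-complete spectra, $D(\mathbb Q)\otimes\Sp_p=0$, whose rigidification is $0$. But $D(\mathbb Q)\otimes\Rig_\Sp(\Sp_p)\neq0$, since the unit of $\Rig_\Sp(\Sp_p)$ is compact and its endomorphism ring $\mathbb S_p$ is not rationally trivial. In contrast, Theorem~\ref{thmA} gives $D(\mathbb Q)\otimes(\Sp_p)^+\simeq0^+\simeq D(\mathbb Q)$.
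\end{rmk}

\end{document}
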